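\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\T{\mathbb{T}}
\def\cL{\mathcal{L}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Smooth symmetric orthonormal wavelets\\ with compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Daubechies, a real compactly supported orthonormal dyadic wavelet on the line cannot be both symmetric and continuous. We show that this obstruction disappears in every dimension $d\ge2$. For each $r$ we construct explicitly a real orthonormal dyadic wavelet basis of $L^2(\R^d)$ whose generators are of class $C^r$ and are all even or odd about one point. They are supported in a cube of side $O(r)$, which is the optimal order. We also find all integer dilation matrices admitting smooth bases with these symmetry properties and compact support: they are exactly the ones with determinant other than $\pm2$.

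The proof solves a Pythagorean equation in polynomials of several variables by products of quaternionic polynomials in one variable.

\smallskip
\noindent{\bf Keywords}: orthonormal wavelet, symmetry, linear phase, quaternion, polynomial factorization

\noindent{\bf MSC}: 42C40, 42C15, 22E67
\end{abstract}

\section{Introduction}

Can a real orthonormal wavelet basis be compactly supported, smooth, and symmetric at the same time? Each property is wanted in image processing, where symmetry is known as linear phase. For the dyadic dilation on the line the answer is no \cite[Theorem~8.1.4]{Dau}, so tensor products give no examples in the plane either. Nonseparable examples of low regularity have been known since the 1990s. To our knowledge, it has remained open whether arbitrarily smooth ones exist in any dimension. We answer the question for all dimensions and all integer dilations.

\begin{mainthm}\label{main}
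Let $M$ be a $d\times d$ dilation matrix and $r\ge0$ an integer. A real compactly supported symmetric wavelet system of class $C^r$ with the dilation $M$ exists if and only if $|\det M|\ne2$.

For $M=2I$ and $d\ge2$, there is such a system supported in a cube of side at most $C_d(r+1)$, where $C_d$ depends only on $d$.
\end{mainthm}

Here a \emph{dilation matrix} is an integer matrix all of whose eigenvalues have modulus greater than $1$. Put $q:=|\det M|$. A \emph{wavelet system} is a collection $\psi_1=\varphi,\psi_2,\dots,\psi_q\in L^2(\R^d)$ such that $\varphi$ is an orthonormal scaling function of a multiresolution analysis $(V_j)$ with the dilation $M$, and the integer translates of $\psi_2,\dots,\psi_q$ form an orthonormal basis of $V_1\ominus V_0$. Then the functions $q^{j/2}\psi_l(M^jx-k)$, where $j\in\Z$, $k\in\Z^d$, $2\le l\le q$, form an orthonormal basis of $L^2(\R^d)$. The system is \emph{symmetric} if there is a point $x_0$ such that each of the $q$ functions $\psi_l(x_0+x)$ is even or odd.

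\subsection*{Background}

On the line, Daubechies' obstruction is avoided by giving up one of the requirements. One can drop orthogonality \cite{CDF}, allow complex values \cite{Law93}, or use several scaling functions \cite{GHM}. One can also change the dilation. Symmetric orthonormal constructions are known for the factor $3$ \cite{CL}, the factor $4$ \cite{Han98}, and larger factors \cite{BW1}. The passage from a symmetric scaling function to symmetric wavelets in one variable is treated in \cite{HZ}.

In the plane, orthogonal dyadic filter banks with linear phase were designed by Kova\v{c}evi\'c and Vetterli \cite{KV} and by Stanhill and Zeevi \cite{SZ}. Lai and Roach \cite{LR} studied the ones of short support and found continuous symmetric wavelets. These works concern individual filters of small size. Arbitrarily smooth nonseparable wavelets were constructed by Ayache \cite{Aya} and by Belogay and Wang \cite{BW2}, who mix one-dimensional filter banks, but without symmetry. For a recent numerical approach to nonseparable wavelets see \cite{FHT}.

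For a general dilation matrix, smooth wavelets without compact support were constructed by Bownik \cite{Bow}. Passing from a scaling function to wavelets is then a problem in itself, and can meet a topological obstruction \cite{PR}. We therefore construct all $q$ filters at once.

\subsection*{Plan of the proof}

The existence part of Theorem~\ref{main} is obtained from three results:
\begin{description}
\item[Theorem~\ref{th-reduction}:] reduction to finding a polynomial orthogonal matrix with a contraction property;
\item[Theorem~\ref{th-dyadic}:] an explicit product of $d$ quaternionic factors giving such a matrix for $M=2I$;
\item[Theorem~\ref{th-general}:] a longer product giving such a matrix whenever $q\ge3$.
\end{description}
The first one uses standard methods; the other two are new. Nonexistence for $q=2$ follows by Daubechies' argument; see Lemma~\ref{l-det2}.

Put $B:=M^{\mathsf T}$ and $\T^d:=\R^d/\Z^d$. The \emph{fiber} of $\xi\in\T^d$ is the set of the $q$ points $\eta\in\T^d$ with $B\eta=\xi$. A \emph{polynomial} on $\T^d$ means a trigonometric one. Let $e_1,\dots,e_q$ be the standard basis of $\R^q$.

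A \emph{moving basis} is a map $E\colon\R^d\to\R^q$, together with a vector $c\in\Z^d$ and a diagonal matrix $J$ with the entries $\pm1$ and $Je_1=e_1$, such that:
\begin{itemize}
\item[(E1)] $e^{-\pi ic\cdot\xi}E(\xi)$ is a polynomial; in particular, $E(\xi+\nu)=(-1)^{c\cdot\nu}E(\xi)$ for $\nu\in\Z^d$;
\item[(E2)] $E(-\xi)=JE(\xi)$;
\item[(E3)] as $\eta$ runs through a fiber, the vectors $E(\eta)$, which are defined up to sign, form an orthonormal basis of $\R^q$.
\end{itemize}
A matrix function $U$ on $\T^d$ is \emph{admissible} if $U(-\xi)=JU(\xi)J$. For an admissible $U\colon\T^d\to SO(q)$ put
$$
\mu_U(\eta):=E(\eta)\cdot U(B\eta)e_1,\qquad
\cL_Uf(\xi):=\sum_{B\eta=\xi}\mu_U(\eta)^2f(\eta).
$$
By (E3) we have $\cL_U1=1$. We say that $U$ has \emph{rate} $\theta$ if $\mu_U(0)=1$ and there is a continuous $f\ge0$ on $\T^d$, vanishing exactly at $0$, such that $\max\cL_U^kf=O(\theta^k)$ as $k\to\infty$.

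\begin{thm}\label{th-reduction}
Assume that for some moving basis there is an admissible polynomial $U\colon\T^d\to SO(q)$ of rate $\theta<\|B\|^{-2(r+d)}$. Then there is a real compactly supported symmetric wavelet system of class $C^r$.
\end{thm}

\begin{thm}\label{th-dyadic}
Let $M=2I$ and $d\ge2$. For the moving basis~\eqref{eq-dyadic-basis} and each $n\ge1$ there is an admissible polynomial $U\colon\T^d\to SO(2^d)$, of degree at most $n$ in each variable, which has rate
$$
2^{d+1}d^2\left(\cos\frac{\pi}{2^{d+2}}\right)^{2n/(d+1)}.
$$
\end{thm}

\begin{thm}\label{th-general}
Let $q\ge3$. There is a moving basis such that for each $\theta>0$ some admissible polynomial $U\colon\T^d\to SO(q)$ has rate $\theta$.
\end{thm}

\subsection*{Main tools}

The product form of our dyadic filters is suggested by the classification of surfaces containing two circles through each point by Skopenkov and Krasauskas \cite{SK}. They write a Pythagorean tuple of polynomials in two variables as a quaternionic polynomial of given norm, and split it into simpler factors. At the bottom of their argument is the following Splitting Lemma: \emph{if $Q\in\H[u,v]$ has degree at most $1$ in each variable and $|Q|^2$ is a polynomial in $u$ times a polynomial in $v$, then $Q$ is a product of two factors, each depending on one variable}. Let us see how this bears on wavelets.

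Take a real orthonormal dyadic filter $(h_k)$ symmetric about the point $(\frac12,\dots,\frac12)$. The symmetry pairs off the residue classes modulo $2$. On the line there is one pair, and orthonormality says that $|\sum h_{2k}z^k|$ is constant on the unit circle. So this sum is a monomial, and we get the Haar filter. In the plane there are two pairs, and orthonormality says that the \emph{quaternionic} polynomial
$$
Q(z_1,z_2)=\sum_k h_{2k}z^k+\qj\sum_k h_{2k-(0,1)}z^k
$$
has constant norm on the torus.

\begin{exmp}
Let the filter be supported in $\{-1,0,1,2\}^2$. Substitute $z_1=\frac{u+i}{u-i}$, $z_2=\frac{v+i}{v-i}$ and multiply $Q$ by $(u-i)(v-i)$ from the right. We get a polynomial of degree at most $1$ in each variable, whose squared norm is proportional to $(1+u^2)(1+v^2)$. By the Splitting Lemma it is a product of two one-variable factors.
\end{exmp}

In higher degrees the Splitting Lemma fails \cite{Bea}. In \cite{SK} this is overcome by transforming a given solution into one that splits. We approximate a given solution by one that splits. Our given solution is an ideal low-pass filter, which is not a polynomial at all.

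For $M=2I$ the ideal filter is a product of $d$ factors $e^{\pi\qi t/2}$, where $|t|<\frac12$. Such a factor cannot be approximated by complex polynomials of unit norm, because these are monomials. It can be approximated by quaternionic ones, and as soon as $d\ge2$ there is room for quaternions to act on $\R^{2^d}$. The approximation fails only near $t=\frac12$. This costs little, because an orbit of the doubling map cannot return there quickly.

\subsection*{Organization of the paper}

Sections~\ref{s-reduction}, \ref{s-factorization}, and \ref{s-approximation} are independent of each other and prove Theorems~\ref{th-reduction}, \ref{th-dyadic}, and \ref{th-general} respectively. Section~\ref{s-conclusions} deduces Theorem~\ref{main} and lists some open problems. A reader interested only in the dyadic case can skip Section~\ref{s-approximation}.

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. We fix a norm $\|\cdot\|_*$ on $\R^d$ and a number $\lambda_0<1$ such that $\|B^{-1}\xi\|_*\le\lambda_0\|\xi\|_*$ for all $\xi$. The complex unit $i$ is identified with the quaternion $\qi$.

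\section{Reduction results}\label{s-reduction}

In this section we prove Theorem~\ref{th-reduction}. The use of the operator $\cL_U$ to control orthonormality and smoothness is classical; see, e.g., \cite{CR,Vil}. We rely on the following standard facts \cite[Chapter~5]{Woj}, \cite[Chapter~7]{Han17}.

\begin{lem}\label{l-standard}
{\rm(a)} Let $m_1,\dots,m_q$ be polynomials such that $m_1(0)=1$ and the $q\times q$ matrix $(m_l(\eta))$ is unitary as $\eta$ runs through any fiber. Then the formulae
$$
\hat\varphi(\xi)=\prod_{j\ge1}m_1(B^{-j}\xi),\qquad \hat\psi_l(B\xi)=m_l(\xi)\hat\varphi(\xi)
$$
define compactly supported functions $\psi_1=\varphi,\psi_2,\dots,\psi_q\in L^2(\R^d)$. The function $\Phi(\xi):=\sum_{\nu\in\Z^d}|\hat\varphi(\xi+\nu)|^2$ is a polynomial. If $\Phi=1$, then $\psi_1,\dots,\psi_q$ is a wavelet system.

{\rm(b)} If $\varphi$ is a compactly supported orthonormal scaling function, then $\hat\varphi(0)\ne0$ and $\hat\varphi(B\xi)=m(\xi)\hat\varphi(\xi)$ for a polynomial $m$. The sum of $|m|^2$ over each fiber equals $1$.
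\end{lem}

\begin{proof}[Proof of Theorem~\ref{th-reduction}]
Step 1: the filters. Put $\mu_l(\eta):=E(\eta)\cdot U(B\eta)e_l$, so that $\mu_1=\mu_U$. By (E2) and admissibility, $\mu_l(-\eta)=J_{ll}\,\mu_l(\eta)$. Put $\varepsilon_l:=1$ if $J_{ll}=1$, and $\varepsilon_l:=i$ otherwise. Define
\begin{equation}\label{eq-filters}
m_l(\eta):=\varepsilon_l\,e^{-\pi ic\cdot\eta}\mu_l(\eta).
\end{equation}
These are polynomials by (E1). They satisfy the assumptions of Lemma~\ref{l-standard}(a) by (E3).

Put $x_0:=\frac12\sum_{j\ge1}M^{-j}c$. Then
$$
e^{2\pi ix_0\cdot\xi}\,\hat\psi_l(\xi)=\varepsilon_l\,\mu_l(B^{-1}\xi)\prod_{j\ge2}\mu_1(B^{-j}\xi).
$$
The right-hand side is either real and even, or purely imaginary and odd. Hence $\psi_l(x_0+x)$ is real, and is even or odd respectively.

Step 2: orthonormality. Since $\mu_1(0)=1$ and $\cL_U1=1$, the function $\mu_1$ vanishes at the nonzero points of the fiber of $0$. For each $\nu\in\Z^d-\{0\}$, the first nonintegral point of the sequence $B^{-j}\nu$ is such a point. Thus $\hat\varphi(\nu)=0$, and $\Phi(0)=1$.

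Let $f$ be the function from the definition of the rate. For each $\delta>0$ there is $C$ such that $|\Phi-1|\le\delta+Cf$. The refinement equation gives $\cL_U\Phi=\Phi$. Since $\cL_U$ is a positive operator,
$$
|\Phi-1|=|\cL_U^k(\Phi-1)|\le\delta+C\cL_U^kf.
$$
Here $\theta<1$, so letting $k\to\infty$ and then $\delta\to0$ we get $\Phi=1$.

Step 3: smoothness. Take a ball $\Delta$ of the norm $\|\cdot\|_*$, centered at $0$, whose closure lies in $(-\frac12,\frac12)^d$. The shells $S_k:=B^k(\Delta-B^{-1}\Delta)$, where $k\ge1$, cover $\R^d-\Delta$. On $\Delta-B^{-1}\Delta$ we have $f\ge f_0$ for some constant $f_0>0$. Since $|m_1|\le1$, the substitution $\xi=B^k\eta$ gives
$$
\int_{S_k}|\hat\varphi|^2\le\frac{q^k}{f_0}\int_{\T^d}f(\eta)\prod_{j=0}^{k-1}\mu_1(B^j\eta)^2\,d\eta
=\frac1{f_0}\int_{\T^d}\cL_U^kf=O(\theta^k).
$$
On $S_k$ we have $|\xi|=O(\|B\|^k)$. Thus $(1+|\xi|)^{r+d}\hat\varphi\in L^2$, hence $(1+|\xi|)^r\hat\varphi\in L^1$, and $\varphi\in C^r$. Each $\psi_l$ is a finite linear combination of the functions $\varphi(Mx-k)$, so it is in $C^r$ as well.
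\end{proof}

\section{Factorization results}\label{s-factorization}

In this section $M=2I$ and $d\ge2$, and we prove Theorem~\ref{th-dyadic}. We first construct the one-variable factor. Its complex part is the central Lagrange interpolation filter for a shift by one quarter. The bound $|\alpha|\le1$ for such filters goes back to Strang \cite{Str}; we include a proof.

\begin{lem}\label{l-factor}
For each $n\ge1$ there is a polynomial $Q\colon\T^1\to\H$ of degree at most $n$ such that $|Q|=1$, $Q(-t)=\qj Q(t)\qj^{-1}$, and
\begin{equation}\label{eq-factor}
|Q(t)-e^{\pi\qi t/2}|\le\sqrt2\,|\sin\pi t|^n\qquad\text{for }|t|\le\tfrac12.
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma(t):=\sin^{2n-1}\pi t$ and
$$
F(t):=1-\kappa\int_0^te^{\pi i\tau/2}\sigma(\tau)\,d\tau,\qquad\text{where}\quad
\kappa:=\frac{\sqrt2}{\int_0^1\cos\left(\frac\pi2\tau-\frac\pi4\right)\sigma(\tau)\,d\tau}.
$$
Since $\sigma(1-\tau)=\sigma(\tau)$, we have $F(1)=1-\sqrt2e^{\pi i/4}=-i$. Since $\sigma$ is odd, $F(-t)=\overline{F(t)}$.

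Put $\alpha(t):=e^{\pi it/2}F(t)$. Then $\alpha(0)=\alpha(1)=1$ and
$$
\alpha'-\tfrac{\pi i}2\,\alpha=-\kappa e^{\pi it}\sigma(t).
$$
The right-hand side is a polynomial with the frequencies $1-n,\dots,n$, so the equation has a polynomial solution with the same frequencies. Any other solution differs from it by a nonzero multiple of $e^{\pi it/2}$, and hence takes different values at $0$ and $1$. Thus $\alpha$ is the polynomial solution. Its coefficients are real because $\alpha(-t)=\overline{\alpha(t)}$.

Let us show that $|\alpha|\le1$. On $[0,1]$ the function $\re F$ decreases from $1$ to $0$, and $-\im F$ increases from $0$ to $1$. Their sum has the derivative $\kappa\,(\sin\frac{\pi t}2-\cos\frac{\pi t}2)\,\sigma(t)$. So the sum first decreases and then increases, and it equals $1$ at both endpoints. Hence $|F|\le|\re F|+|\im F|\le1$ on $[0,1]$.

By the Fej\'er--Riesz theorem, $1-|\alpha|^2=|\beta|^2$ for a polynomial $\beta$ with real coefficients and the frequencies $1-n,\dots,n$. Put $Q:=\alpha+\qj\beta$. Then $|Q|=1$ and $\qj Q(t)\qj^{-1}=\overline{\alpha(t)}+\qj\overline{\beta(t)}=Q(-t)$.

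It suffices to prove \eqref{eq-factor} for $0\le t\le\frac12$. We have
$$
|Q(t)-e^{\pi\qi t/2}|^2=2-2\,\re F(t)\le2\kappa\int_0^t\sigma.
$$
Under the substitution $\sin\pi\tau=\sin\pi t\,\sin\pi\tau'$ we have $d\tau\le\sin\pi t\,d\tau'$. Therefore $\int_0^t\sigma\le\sin^{2n}\pi t\int_0^{1/2}\sigma$. Finally, the cosine in the definition of $\kappa$ is at least $1/\sqrt2$, so that $\kappa\int_0^{1/2}\sigma=\frac\kappa2\int_0^1\sigma\le1$.
\end{proof}

\begin{exmp}
For $n=1$ one can take $Q=\frac14(3+z)+\frac{\sqrt3}4\,\qj\,(1-z)$, where $z=e^{2\pi it}$.
\end{exmp}

Now identify $\R^{2^d}$ with $(\R^2)^{\otimes d}$, so that $e_1=\binom10^{\otimes d}$. Put
\begin{equation}\label{eq-dyadic-basis}
E(\xi):=\bigotimes_{a=1}^d\begin{pmatrix}\cos\pi\xi_a\\ \sin\pi\xi_a\end{pmatrix},\qquad
c:=(1,\dots,1),\qquad
J:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes d}.
\end{equation}
This is a moving basis: (E1) and (E2) are clear, and adding $\frac12$ to $\xi_a$ turns the $a$-th tensor factor through a right angle, which gives (E3).

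The next lemma is the only place where we need $d\ge2$.

\begin{lem}\label{l-representation}
There are $\R$-algebra homomorphisms $\rho_1,\dots,\rho_d$ from $\H$ to the real $2^d\times2^d$ matrices such that for all $x\in\H$ and $\xi\in\R^d$
$$
\rho_a(\bar x)=\rho_a(x)^{\mathsf T},\qquad J\rho_a(x)J=\rho_a(\qj x\qj^{-1}),\qquad
\rho_1(e^{\pi\qi\xi_1})\cdots\rho_d(e^{\pi\qi\xi_d})\,e_1=E(\xi).
$$
\end{lem}

\begin{proof}
Put $P:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $S:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $\rho_a(\qi)$ act as $P$ on the $a$-th tensor factor. Let $\rho_a(\qj)$ act as $S$ on the $a$-th factor and as $P$ on the next one, in cyclic order. Both act identically on the remaining factors. These two matrices are skew-symmetric, have square $-I$, and anticommute. Conjugation by $J$ changes the sign of the first one and preserves the second one. The last identity holds because $e^{\tau P}\binom10=\binom{\cos\tau}{\sin\tau}$.
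\end{proof}

In particular, $\rho_a$ takes unit quaternions to $SO(2^d)$, and $\|\rho_a(x)\|=|x|$. With $Q$ from Lemma~\ref{l-factor}, define
\begin{equation}\label{eq-product}
U(\xi):=\rho_1(Q(\xi_1))\cdots\rho_d(Q(\xi_d)).
\end{equation}
This is an admissible polynomial of degree at most $n$ in each variable. We have $U(0)=I$ by \eqref{eq-factor}, hence $\mu_U(0)=1$.

\begin{rem}
For $d=2$ the images of $\rho_1$ and $\rho_2$ commute, so they can be viewed as the left and the right multiplications in $\R^4=\H$. Then $U(\xi)e_1$ is a pointwise product of two closed curves in $S^3$. For two circles, such products are the Clifford translational surfaces of \cite{SK}.
\end{rem}

Put $u(\xi):=\max_a|\sin\pi\xi_a|$ and $v(\xi):=\max\{u(\xi),1/\sqrt2\}$.

\begin{lem}\label{l-step}
For each $\eta\in\T^d$ we have
$$
\mu_U(\eta)^2\,u(\eta)^{2n}\le2d^2\,v(\eta)^{2n}\,u(2\eta)^{2n}.
$$
\end{lem}

\begin{proof}
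Let $\xi\in[-\frac12,\frac12]^d$ represent $2\eta$. Replace the factors in \eqref{eq-product} by $\rho_a(e^{\pi\qi\xi_a/2})$ one at a time. By \eqref{eq-factor} and Lemma~\ref{l-representation} we get
$$
|U(\xi)e_1-E(\xi/2)|\le\sqrt2\,d\,u(\xi)^n.
$$
If $\eta\ne\xi/2$ in $\T^d$, then $E(\eta)\perp E(\xi/2)$ by (E3). Hence $|\mu_U(\eta)|\le\sqrt2\,d\,u(2\eta)^n$, and it remains to use $u\le v$.

If $\eta=\xi/2$, then $|\sin\pi\xi_a|\ge\sqrt2\,|\sin(\pi\xi_a/2)|$ for each $a$. Hence $u(\eta)\le u(2\eta)/\sqrt2\le v(\eta)u(2\eta)$, and it remains to use $|\mu_U|\le1$.
\end{proof}

\begin{lem}\label{l-orbit}
Put $\delta:=2^{-d-2}$. For each $\eta\in\T^d$ there is $j\in\{0,\dots,d\}$ such that $v(2^j\eta)\le\cos\pi\delta$.
\end{lem}

\begin{proof}
Otherwise each of the $d+1$ points $2^j\eta$ has a coordinate within $\delta$ of $\frac12+\Z$. Then the same coordinate serves two indices $j<j'$. Doubling $j'-j$ times, we see that this coordinate of $2^{j'}\eta$ is also within $2^d\delta=\frac14$ of $\Z$. This is impossible because $\delta<\frac14$.
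\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-dyadic}]
Take the matrix~\eqref{eq-product} and $f:=u^{2n}$. Applying Lemma~\ref{l-step} to the points $\eta,2\eta,\dots,2^{k-1}\eta$ in turn, and then Lemma~\ref{l-orbit}, we get
$$
f(\eta)\prod_{j=0}^{k-1}\mu_U(2^j\eta)^2\le(2d^2)^k\prod_{j=0}^{k-1}v(2^j\eta)^{2n}
\le(2d^2)^k(\cos\pi\delta)^{2n\lfloor k/(d+1)\rfloor}.
$$
The value $\cL_U^kf(\xi)$ is the sum of the left-hand sides over the $2^{dk}$ points $\eta$ with $2^k\eta=\xi$. This gives the required rate.
\end{proof}

\section{Approximation results}\label{s-approximation}

In this section $q\ge3$, and we prove Theorem~\ref{th-general}. For a general dilation a cube is no longer a suitable pass band. So we first construct a smooth ideal filter, and then replace it by a product of one-variable quaternionic factors. Put $s:=\lfloor q/2\rfloor$, so that $s\ge1$ and $q-s\ge2$.

\begin{lem}\label{l-basis}
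There is a moving basis with $J=\mathrm{diag}(I_{q-s},-I_s)$ and $E(0)\cdot e_1>0$.
\end{lem}

\begin{proof}
Consider the group $G:=\Z^d/M\Z^d$ of order $q$. If $q$ is odd, put $c:=0$. If $q$ is even, take $c$ whose class is not in $2G$. The involution $k\mapsto c-k$ of $G$ fixes only $0$ in the first case, and has no fixed points in the second one. So $G$ has a set of representatives $D$ consisting of $s$ pairs $k_a,c-k_a$ and, for odd $q$, of $0$.

Let the coordinates of $\sqrt q\,E(\xi)$ be the constant $1$ (for odd $q$ only), then the $s$ functions $\sqrt2\cos\pi(2k_a-c)\cdot\xi$, and then the $s$ functions $\sqrt2\sin\pi(2k_a-c)\cdot\xi$. Properties (E1) and (E2) are clear. Further,
$$
E(\eta)\cdot E(\eta')=\frac1q\sum_{k\in D}e^{\pi i(2k-c)\cdot(\eta-\eta')}.
$$
For distinct points $\eta,\eta'$ of one fiber this is proportional to the sum of a nontrivial character of $G$, hence vanishes. This gives (E3).
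\end{proof}

Fix this moving basis. Call a smooth even function $\mu\colon\R^d\to\R$ a \emph{symbol} if $\mu(\xi+\nu)=(-1)^{c\cdot\nu}\mu(\xi)$ for all $\nu\in\Z^d$. The function $|\mu|$ is well-defined on $\T^d$. By (E1)--(E3), the formulae
$$
\mu(\eta)=E(\eta)\cdot w(B\eta),\qquad w(\xi)=\sum_{B\eta=\xi}\mu(\eta)E(\eta)
$$
give a bijection between symbols and smooth maps $w\colon\T^d\to\R^q$ with $w(-\xi)=Jw(\xi)$. We call $w$ the \emph{vector} of $\mu$. The scalar product of two vectors at $\xi$ is the sum of the products of their symbols over the fiber of $\xi$.

For even $q$ each symbol has zeroes. The next lemma says that they can be avoided along backward orbits; this is a form of Cohen's condition \cite[\S6.3]{Dau}.

\begin{lem}\label{l-cohen}
There is a symbol $\mu_0$ with $\mu_0(0)>0$, whose vector satisfies $w_0\cdot e_1>0$ everywhere, such that each point of $\T^d$ has a representative $\xi\in\R^d$ with $\mu_0(B^{-j}\xi)\ne0$ for all $j\ge1$.
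\end{lem}

\begin{proof}
Step 1: a generic symbol. Let $\mathcal V$ be the real span of the symbols $\cos\pi(c+2k)\cdot\xi$ with $|k|_\infty\le L$. Here $L\ge2d+1$ is so large that $E\cdot e_1\in\mathcal V$.

Take at most $d+1$ points $\eta_a\in\R^d$ such that all the points $\pm\eta_a$ are distinct in $\T^d$. Then the evaluations at the points $\eta_a$ are linearly independent on $\mathcal V$. Indeed, for each $a$ there is a complex polynomial $p$ of degree at most $2d+1$ such that $h(\xi):=e^{\pi ic\cdot\xi}p(\xi)$ equals $1$ at $\eta_a$ and vanishes at the other points $\pm\eta_b$, including $-\eta_a$. The function $\re(h(\xi)+h(-\xi))$ belongs to $\mathcal V$.

Put $\mathcal Z:=\{\eta\in\frac12\Z^d: 2c\cdot\eta\text{ is odd}\}$. The evaluation at any $\eta\notin\mathcal Z$ is nonzero on $\mathcal V$. For $\eta\notin\frac12\Z^d$ we have just proved this, and otherwise $\cos\pi c\cdot\eta=\pm1$. We claim that almost every $\mu_0\in\mathcal V$ has the following properties:
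\begin{itemize}
\item[(i)] $\mu_0$ has no zeroes in $\mathbb Q^d-\mathcal Z$;
\item[(ii)] there are no $\xi\notin\mathbb Q^d$, integers $j_0<\dots<j_d$, and $\nu_0,\dots,\nu_d\in\Z^d$ such that $\mu_0$ vanishes at all the points $\eta_a:=B^{-j_a}(\xi+\nu_a)$.
\end{itemize}
Property (i) excludes countably many hyperplanes. For (ii), fix the numbers $j_a$ and the vectors $\nu_a$. The set of $\xi$ for which all $\pm\eta_a$ are distinct in $\T^d$ is open. It contains each $\xi\notin\mathbb Q^d$, because the rational matrices $B^{-j}\pm B^{-j'}$ are invertible for $j\ne j'$. Over this open set, the pairs $(\xi,\mu_0)$ with $\mu_0(\eta_0)=\dots=\mu_0(\eta_d)=0$ form a manifold of dimension $\dim\mathcal V-1$. Its projection to $\mathcal V$ has measure zero, and the claim follows.

The symbol $E\cdot e_1$ has the constant vector $e_1$. Take $\mu_0$ satisfying (i) and (ii) so close to it that $\mu_0(0)>0$ and $w_0\cdot e_1>0$. In particular, $\mu_0$ does not vanish identically on any fiber.

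Step 2: irrational points. Let $\xi\notin\mathbb Q^d$, and let $j\ge1$ be the least index with $\mu_0(B^{-j}\xi)=0$, if there is one. Choose $\nu\in\Z^d$ such that $\mu_0(B^{-j}\xi+B^{-1}\nu)\ne0$, and replace $\xi$ by $\xi+B^{j-1}\nu$. The points $\xi,B^{-1}\xi,\dots,B^{1-j}\xi$ do not change modulo $\Z^d$, so the least index increases. By (ii), after at most $d$ replacements there is no such index.

Step 3: rational points. For $\eta\in\mathcal Z$ we have $JE(\eta)=E(\eta-2\eta)=-E(\eta)$. By (E3), a fiber therefore contains at most $s$ points of $\mathcal Z$, and at least $q-s\ge2$ points outside $\mathcal Z$. A fiber also contains at most one periodic point of $B\colon\T^d\to\T^d$, because $B$ permutes the periodic points.

Given a rational $\xi_0\in\T^d$, we can thus choose $\xi_1,\xi_2,\ldots\notin\mathcal Z$ such that $B\xi_j=\xi_{j-1}$ and $\xi_1$ is not periodic. These points are pairwise distinct, so some $\xi_k$ has a representative $\zeta\notin\frac12\Z^d$. Put $\xi:=B^k\zeta$. For $j\le k$ the point $B^{-j}\xi$ represents $\xi_j$, and for $j>k$ it is outside $\frac12\Z^d$. So $\xi$ is the required representative by (i).
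\end{proof}

\begin{lem}\label{l-ideal}
There are a number $\lambda<1$, a continuous function $g$ on $\T^d$ with $g(\xi)\ge\min_{\nu\in\Z^d}\|\xi+\nu\|_*$ and $g(0)=0$, and smooth admissible maps $X_1,X_2\colon\T^d\to\mathfrak{so}(q)$ such that $W:=e^{X_1}e^{X_2}$ satisfies
$$
\mu_W(0)=1,\qquad\text{and}\qquad g(\eta)\le\lambda\,g(B\eta)\quad\text{whenever }\mu_W(\eta)\ne0.
$$
\end{lem}

\begin{proof}
Take $\mu_0$ from Lemma~\ref{l-cohen}. Put
$$
\ell(\xi):=\max\left\{0,\log\frac{\mu_0(0)}{2|\mu_0(\xi)|}\right\},\qquad
\Gamma(\xi):=\|\xi\|_*+\sum_{j\ge1}\ell(B^{-j}\xi),\qquad
g(\xi):=\min_{\nu\in\Z^d}\Gamma(\xi+\nu).
$$
The function $\ell$ vanishes near $0$, so the sum is locally finite, and $\Gamma\colon\R^d\to[0,\infty]$ is continuous. By Lemma~\ref{l-cohen}, $g$ is finite. Since $\Gamma\ge\|\cdot\|_*$, the minimum is locally taken over finitely many $\nu$. Thus $g$ is continuous and even, and $g(\xi)=\|\xi\|_*$ near $0$.

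Consider the set
$$
\Omega:=\{0\}\cup\{\,\eta\in\T^d:\mu_0(\eta)\ne0,\ g(\eta)<g(B\eta)\,\}.
$$
Near $0$ we have $g(\eta)\le\lambda_0g(B\eta)$, so $\Omega$ is open. It is symmetric about $0$, and it meets the fiber of $0$ only at $0$. It also meets the fiber of each $\xi\ne0$. Indeed, choose a representative $\xi$ with $\Gamma(\xi)=g(\xi)$ and put $\eta:=B^{-1}\xi$. Then $\ell(\eta)<\infty$ and $g(\eta)\le\Gamma(\eta)<\Gamma(\xi)$.

By compactness, there is a smooth even $\chi\ge0$ on $\T^d$, supported in a compact subset of $\Omega$, which does not vanish identically on any fiber. Define the symbol
$$
\mu(\eta):=\chi(\eta)\mu_0(\eta)\Bigl(\sum_{B\eta'=B\eta}\chi(\eta')^2\mu_0(\eta')^2\Bigr)^{-1/2}.
$$
Then $\mu(0)=1$. On the support of $\chi$ with $0$ removed, the ratio $g(\eta)/g(B\eta)$ is continuous and less than $1$, and near $0$ it is at most $\lambda_0$. So its supremum $\lambda$ is less than $1$.

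It remains to write $\mu$ as $\mu_W$. The vector $w$ of $\mu$ has unit length. We have $w\cdot w_0>0$ because $\mu\mu_0\ge0$ and $\mu\mu_0$ does not vanish identically on any fiber. For unit vectors $x,y$ at an angle $\vartheta<\pi/2$ put $X(x,y):=\frac{\vartheta}{\sin\vartheta}(yx^{\mathsf T}-xy^{\mathsf T})$. This matrix depends smoothly on $x,y$ and satisfies $e^{X(x,y)}x=y$ and $X(Jx,Jy)=JX(x,y)J$. Thus $X_1:=X(w_0/|w_0|,w)$ and $X_2:=X(e_1,w_0/|w_0|)$ are admissible, and $We_1=w$.
\end{proof}

Now we define the factors. Take distinct indices $a,b,b'$ such that $J_{aa}=J_{bb}=-J_{b'b'}$, and take $\nu\in\Z^d$. Put
\begin{equation}\label{eq-generator}
Y(\xi):=L_{ab}\cos2\pi\nu\cdot\xi+L_{ab'}\sin2\pi\nu\cdot\xi,\qquad\text{where }L_{ab}:=e_ae_b^{\mathsf T}-e_be_a^{\mathsf T}.
\end{equation}
Then $Y$ is admissible and $Y^3=-Y$. So $e^{\tau Y}=I+Y\sin\tau+Y^2(1-\cos\tau)$ is an admissible polynomial for each $\tau\in\R$. We call it a \emph{linear factor}. Indeed, if $e_a,e_b,e_{b'}$ are identified with $\qi,\qj,\qk$, then $e^{\tau Y}$ acts on their span as the conjugation by the unit quaternion $\cos\frac\tau2-z\,\qk\sin\frac\tau2$, which is linear in the single variable $z=e^{2\pi\qi\nu\cdot\xi}$.

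The next lemma is a symmetric several-variable version of two known facts about loops: the density of polynomial loops \cite[\S3.5]{PS}, and Lawton's Hermite interpolation by them \cite{Law04}. We follow the same ideas.

\begin{lem}\label{l-density}
Let $X_1,X_2\colon\T^d\to\mathfrak{so}(q)$ be smooth and admissible, and let $p\ge1$. Then $W=e^{X_1}e^{X_2}$ is a $C^p$-limit of finite products of linear factors which have the same $p$-jet at $0$ as $W$.
\end{lem}

\begin{proof}
An admissible polynomial $\T^d\to\mathfrak{so}(q)$ is a linear combination of the maps $L_{ab}\cos2\pi\nu\cdot\xi$ with $J_{aa}=J_{bb}$, and the maps $L_{ab'}\sin2\pi\nu\cdot\xi$ with $J_{aa}=1$, $J_{b'b'}=-1$. Each of these is a half-sum or a half-difference of two maps~\eqref{eq-generator} with opposite $\nu$. The third index needed for that exists because $s\ge1$ and $q-s\ge2$. Thus the maps~\eqref{eq-generator} span all admissible polynomials $\T^d\to\mathfrak{so}(q)$.

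Partial sums of the Fourier series of $X_1$ and $X_2$ over centered cubes are admissible and converge in $C^p$. In the Banach algebra of $C^p$ matrix functions we have the Lie product formula
$$
e^{\tau_1Y_1+\dots+\tau_NY_N}=\lim_{k\to\infty}\left(e^{\tau_1Y_1/k}\cdots e^{\tau_NY_N/k}\right)^k.
$$
Hence $W$ is a $C^p$-limit of products $V$ of linear factors.

It remains to correct the jets. The $p$-jets $A$ at $0$ of real matrix functions satisfying $A^{\mathsf T}A=I$ and $A(-\xi)=JA(\xi)J$ form a finite-dimensional Lie group. Its Lie algebra consists of the skew-symmetric jets with the same symmetry. Each of those is the jet of an admissible polynomial $\T^d\to\mathfrak{so}(q)$: take any skew-symmetric polynomial $X$ with this jet and average it with $JX(-\xi)J$. So there are maps $Y_1,\dots,Y_N$ of the form~\eqref{eq-generator} whose jets form a basis of the Lie algebra.

By the inverse function theorem, each jet in the group close to the identity is the jet of $e^{\tau_1Y_1}\cdots e^{\tau_NY_N}$ for some $\tau_1,\dots,\tau_N$, which tend to $0$ as the jet tends to the identity. Apply this to the jet of $V^{-1}W$. The products $Ve^{\tau_1Y_1}\cdots e^{\tau_NY_N}$ are the required ones.
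\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-general}]
Take $\lambda,g,W$ from Lemma~\ref{l-ideal}. Choose $p\ge1$ such that $\lambda^{2p}<\theta/2$, and put $f:=g^{2p}$. Choose $\varepsilon>0$ such that $q\varepsilon^2\max f<\theta/2$. By Lemma~\ref{l-density} and the Taylor formula, there is a product $U$ of linear factors such that
$$
\|U(\xi)-W(\xi)\|\le\varepsilon\,g(\xi)^p\qquad\text{for all }\xi\in\T^d.
$$
In particular, $\mu_U(0)=\mu_W(0)=1$.

Let $\eta$ be in the fiber of $\xi$. If $\mu_W(\eta)\ne0$, then $f(\eta)\le\lambda^{2p}f(\xi)$. If $\mu_W(\eta)=0$, then $\mu_U(\eta)^2\le\varepsilon^2f(\xi)$. Summing over the fiber and using $\cL_U1=1$, we get
$$
\cL_Uf(\xi)\le\lambda^{2p}f(\xi)+q\varepsilon^2f(\xi)\max f\le\theta f(\xi).
$$
Hence $\cL_U^kf\le\theta^kf$ for all $k$, and $U$ has rate $\theta$.
\end{proof}

\section{Conclusions and open problems}\label{s-conclusions}

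\subsection*{Proof of main theorem}

It remains to rule out the determinant $\pm2$. This is done as on the line \cite[\S8.1]{Dau}, and we claim no novelty here.

\begin{lem}\label{l-det2}
If $q=2$, then no real continuous compactly supported orthonormal scaling function $\varphi$ is even or odd about a point.
\end{lem}

\begin{proof}
Assume that $\varphi$ is even or odd about $x_0$. By Lemma~\ref{l-standard}(b) it is even, and we may rescale it so that $\hat\varphi(0)=1$. Let $m(\xi)=\sum h_ke^{-2\pi ik\cdot\xi}$ be the polynomial from that lemma; the numbers $h_k$ are real. From $\hat\varphi(-\xi)=e^{4\pi ix_0\cdot\xi}\hat\varphi(\xi)$ we get $m(-\xi)=e^{2\pi ic\cdot\xi}m(\xi)$, where $c:=2(M-I)x_0$. Thus $c\in\Z^d$ and $h_{c-k}=h_k$.

Since $m(0)=1$ and the sum of $|m|^2$ over each fiber is $1$, the numbers $h_k$ add up to $\frac12$ over each of the two classes modulo $M\Z^d$, and
\begin{equation}\label{eq-orthogonality}
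\sum_kh_kh_{k+\nu}=0\qquad\text{for each }\nu\in M\Z^d-\{0\}.
\end{equation}
Order $\Z^d$ lexicographically. For $l=1,2$, let $a_l$ and $b_l$ be the least and the greatest $k$ with $h_k\ne0$ in the $l$-th class. Let $\nu$ be the greater of the differences $b_l-a_l$. If $\nu\ne0$, then the sum~\eqref{eq-orthogonality} consists of one or two nonzero terms $h_{a_l}h_{b_l}$.

If the map $k\mapsto c-k$ preserves the classes, then $h_{a_l}=h_{b_l}$, and the terms are positive. If it interchanges the classes, then there are two equal terms. Both cases contradict \eqref{eq-orthogonality}. Hence $\nu=0$, and $m$ has just two nonzero coefficients, both equal to $\frac12$.

Then $\hat\varphi=\prod_{j\ge1}m(B^{-j}\xi)$ is the Fourier transform of a probability measure, so $\varphi\ge0$. By orthogonality, the open sets $\{x:\varphi(x-k)>0\}$, where $k\in\Z^d$, are pairwise disjoint. They cover $\R^d$, because $\hat\varphi$ vanishes on $\Z^d-\{0\}$ and hence $\sum_k\varphi(x-k)=1$. This contradicts the connectedness of $\R^d$.
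\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We always have $q\ge2$. For $q=2$ there is no required system by Lemma~\ref{l-det2}. For $q\ge3$ there is one by Theorems~\ref{th-general} and~\ref{th-reduction}.

Let $M=2I$ and $d\ge2$. The rate in Theorem~\ref{th-dyadic} is less than $2^{-2(r+d)}$ for some $n\le C'_d(r+1)$. Apply Theorem~\ref{th-reduction} to the resulting matrix $U$. The coefficients of the filters~\eqref{eq-filters} are supported in the cube $[-2n,2n+1]^d$. By the refinement equations, the functions $\psi_1,\dots,\psi_q$ are supported in the same cube.
\end{proof}

\begin{rem}
The order $O(r)$ cannot be improved, even without symmetry. Integrating a dyadic $C^r$ scaling function over $x_2,\dots,x_d$, we get a nonzero $C^r$ solution of a dyadic two-scale equation on the line. Its support has diameter greater than $r$ by \cite{DL}.
\end{rem}

\subsection*{Open problems}

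Our estimate of the rate in Theorem~\ref{th-dyadic} is crude, and it says nothing about small $n$.

\begin{problem}
Does the matrix~\eqref{eq-product} give a wavelet system for each $n\ge1$ and a suitable choice of $\beta$? What is the least $n$ for which it gives $C^1$ wavelets in the plane?
\end{problem}

Lemma~\ref{l-density} gives no useful control of the degree.

\begin{problem}
Can the supports have diameter $O(r)$ for each fixed dilation matrix with $|\det M|\ge3$, keeping the symmetry?
\end{problem}

We have considered only the symmetry about a point.

\begin{problem}
Which finite subgroups of $GL_d(\Z)$ act by symmetries on real compactly supported orthonormal dyadic scaling functions of arbitrarily high smoothness?
\end{problem}

\end{document}
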